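# The Cost of Adapting to Dimension and Sparsity in Linear Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

In a linear bandit on $\mathbb R^D$ with arbitrary action sets, regret $\tilde O(d\sqrt T)$ is achievable if only the first $d$ coordinates are known to matter, and $\tilde O(\sqrt{sDT})$ if the parameter is known to be $s$-sparse. Without this knowledge, the best general guarantees have been $\tilde O(d^2\sqrt T)$ and $\tilde O(s\sqrt{DT})$. Are the extra factors necessary?

We show that the answer depends on how the action sets are generated. If they may react to the learner's past play, both factors are unavoidable, and we determine the optimal trade-off up to logarithms. If they are fixed, i.i.d., or any other sequence chosen in advance, adaptation is free up to logarithms: we attain $\tilde O(d\sqrt T)$ without knowing $d$, and $\tilde O(\sqrt{sDT})$ without knowing $s$. We assume nothing about the shape or cardinality of the action sets, or about the smallest nonzero coefficient. The results are statistical, and the algorithms are not computationally efficient.

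## 1 Introduction

In a *linear bandit*, a learner repeatedly selects a feature vector from a set of available actions and receives a noisy linear reward. Often many features are recorded and few of them matter. There are two standard models of this situation. In the *nested* model, the parameter is supported on the first $d$ of $D$ coordinates. In the *sparse* model, it has $s$ nonzero coordinates in unknown positions. The minimax regrets over $T$ rounds are $\tilde\Theta(d\sqrt T)$ and $\tilde\Theta(\sqrt{sDT})$, but the algorithms that attain them take $d$ or $s$ as an input.

Removing this input is the model selection problem for linear bandits. For general action sets, Pacchiano et al. (2020) and Cutkosky et al. (2021) obtain $\tilde O(d^2\sqrt T)$, and Jin et al. (2024) obtain $\tilde O(s\sqrt{DT})$. The loss is substantial. For example, the first bound is vacuous once $d\ge T^{1/4}$, although the problem is learnable for all $d\ll T^{1/2}$. To our knowledge, it has remained open whether either loss is necessary.

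We approach this question through an idea of Chakraborty and Maity (2026), who study multi-source estimation. They measure the *intrinsic cost of adaptation*, the best worst-case ratio between the risk of an uninformed procedure and that of an oracle. They trace this cost to the difficulty of *testing* which configuration generated the data. In their hard instances, the informative samples either have the same law under two configurations or have their signal concealed by random signs.

> **Goal:** Determine the intrinsic cost of not knowing the dimension or the sparsity of a linear bandit with arbitrary action sets.

In a bandit, the learner designs its own test, and this creates two regimes. An environment that reacts to the learner can combine random signs with equality in law, so that a simple model and a complex model generate identically distributed data. An environment fixed in advance cannot do so. There the learner can repeat a few secretly chosen experiments, and checking a prediction becomes much cheaper than learning the parameter. Table 1 summarizes the consequences.

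| Unknown | Oracle rate | Earlier bound | Oblivious sets (ours) | Reactive sets (ours) |
|---|---|---|---|---|
| Dimension $d$ | $d\sqrt T$ | $d^2\sqrt T$ | $d\sqrt T$; cost $1$ | $d^2\sqrt T$ necessary; cost $D^{1/2}$ |
| Sparsity $s$ | $\sqrt{sDT}$ | $s\sqrt{DT}$ | $\sqrt{sDT}$; cost $1$ | $s\sqrt{DT}$ necessary; cost $D^{1/4}$ |

*Table 1: Regret and intrinsic cost, up to logarithms. "Necessary" refers to learners that keep the oracle rate on the smallest model. Regrets are capped at $T$, and the costs in the last column assume $T\ge D^3$.*

Section 2 sets up the problem. Section 3 treats reactive action sets, and Section 4 treats oblivious ones. Section 5 lists remaining questions. Complete proofs are in the appendices.

### 1.1 Related Work

**Adaptation under additional assumptions.** Ghosh et al. (2021) obtain $\tilde O(d\sqrt T)$ plus a term that is polynomial in $D$ and in the inverse of the smallest nonzero coefficient. Unknown sparsity can be handled on the hypercube (Lattimore and Szepesvári, 2020, Chapter 23) and under distributional conditions on the contexts (Oh et al., 2021). Foster et al. (2019, 2020) study the different problem in which the regret may depend polynomially on the number of actions. Their 2019 paper already exploits the fact that testing can be cheaper than learning.

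**Lower bounds for model selection.** Lattimore (2015) showed that favoring one arm is costly for the others. Zhu and Nowak (2022) showed that the finite-action rate $\tilde O(\sqrt{dT})$ cannot be attained for all $d$ at once. Their result does not exclude $d\sqrt T$. Marinov and Zimmert (2021) prove trade-offs for finite policy classes. Our lower bound shares their use of a safe action and a reactive environment, but its linear construction and its exact equality in law are different.

**Algorithmic ingredients.** We use exponential weights with a sparsity prior (Dalalyan and Tsybakov, 2008), the halving principle (Littlestone, 1988), iterative reweighting (Clarkson, 1995), and Levin's multiscale sampling strategy (see Goldreich, 2017). Representing a policy by its average action is an idea that Hanna et al. (2023) use for i.i.d. action sets.

## 2 Problem Formulation

### 2.1 Action sets and rewards

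Let $\mathbb B$ be the Euclidean unit ball of $\mathbb R^D$, and let $T\ge2$. In round $t$, the learner sees a nonempty compact set $A_t\subset\mathbb B$, chooses $a_t\in A_t$, and observes
$$y_t=\langle\theta,a_t\rangle+\xi_t .$$
The parameter $\theta\in\mathbb B$ is unknown. Conditionally on everything up to and including the choice of $a_t$, the noise satisfies $\mathbb E e^{\lambda\xi_t}\le e^{\lambda^2/2}$ for all $\lambda\in\mathbb R$. The regret is
$$\mathrm{Reg}=\mathbb E\sum_{t=1}^T\Big(\max_{a\in A_t}\langle\theta,a\rangle-\langle\theta,a_t\rangle\Big).$$

The action sets are **oblivious** if $A_1,\dots,A_T$ are fixed before play, although they are revealed one at a time. By conditioning, this covers random sets that are independent of the noise and of the learner's randomization. The sets are **reactive** if $A_t$ may depend on past actions and rewards. This is often called an adaptive adversary.

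Throughout, $L=\lceil10\log(2DT)\rceil$, and $c,C$ denote positive universal constants.

### 2.2 The oracle rates

Let $d(\theta)$ be the index of the last nonzero coordinate of $\theta$, with $d(0)=0$. For $r\in\{1,\dots,D\}$, consider two families of classes and rates:
$$
\begin{aligned}
\text{nested:}\quad&\Theta_r=\{\theta\in\mathbb B:d(\theta)\le r\},&&\mathfrak R_r=r\sqrt T,\\
\text{sparse:}\quad&\Theta_r=\{\theta\in\mathbb B:\|\theta\|_0\le r\},&&\mathfrak R_r=\sqrt{rDT}.
\end{aligned}
$$
When $\mathfrak R_r\le T$, it is the minimax regret over $\Theta_r$ up to logarithms, for both kinds of action sets (Dani et al., 2008; Abbasi-Yadkori et al., 2011, 2012; Lattimore and Szepesvári, 2020, Chapter 24). These results motivate the benchmark, but our proofs do not use them.

### 2.3 The intrinsic cost of adaptation

**Definition 1.** Fix one of the two families and one kind of action sets. Let $\mathrm{Reg}_r$ be a learner's worst-case regret over $\theta\in\Theta_r$, over action sets of that kind, and over noise laws. The intrinsic cost is
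$$\mathfrak C^\star=\inf_{\text{learners}}\ \max_{1\le r\le D}\frac{\mathrm{Reg}_r}{\mathfrak R_r}.$$

This is the regret analogue of the definition of Chakraborty and Maity (2026).

## 3 Adaptation with reactive action sets

### 3.1 A lower bound on the cost of adaptation

**Theorem 2.** *Consider either family with reactive action sets, and let $B>0$. Every learner with $\mathrm{Reg}_1\le B$ satisfies*
$$\mathrm{Reg}_r\ge c\min\Big\{T,\frac{\mathfrak R_r^2}{B}\Big\}\qquad\text{for all }3\le r\le D.$$

The proof is in Appendix A.1.

**Proof sketch:** In the simple model, one safe action is slightly better than a large set of risky actions. In the complex model, a randomly signed vector makes one of the risky actions best. The environment uses one coordinate to subtract the current posterior mean from every risky action. With binary rewards, the averaged complex model and the simple model then generate exactly the same data. A learner that explores little in the simple model must therefore explore equally little in the complex one, where it cannot locate the good action.

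### 3.2 An upper bound on the cost of adaptation

Trade-offs of the following form are known (Cutkosky et al., 2021; Marinov and Zimmert, 2021; Jin et al., 2024). Appendix A.2 gives a short proof under our assumptions.

**Proposition 3.** *For either family and every $B\ge1$, some learner satisfies $\mathrm{Reg}_r\le CL^2(B+\mathfrak R_r^2/B)$ for all $r$, with reactive action sets.*

**Corollary 4 (Intrinsic cost for reactive sets).** *Let $3\le D\le T^{1/3}$. Then $cD^\kappa\le\mathfrak C^\star\le CL^2D^\kappa$, where $\kappa=1/2$ for the nested family and $\kappa=1/4$ for the sparse family.*

*Proof.* In both families, $D^\kappa=(\mathfrak R_D/\mathfrak R_1)^{1/2}$. For the upper bound, take $B=(\mathfrak R_1\mathfrak R_D)^{1/2}$. For the lower bound, let a learner have cost $\mathfrak C$, and apply Theorem 2 with $B=\mathfrak C\,\mathfrak R_1$ and $r=D$. This gives $\mathfrak C\ge c\min\{\sqrt T/D,\,D^\kappa\}=cD^\kappa$. ∎

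## 4 Adaptation with oblivious action sets

The construction behind Theorem 2 needs to observe the learner. Our main result shows that, without this ability, the polynomial cost disappears.

**Theorem 5 (Adaptation up to logarithmic cost).** *Let the action sets be oblivious. For each family, Algorithm 1 below satisfies*
$$\mathrm{Reg}_r\le CL^8\,\mathfrak R_r\qquad\text{simultaneously for all }1\le r\le D.$$

The algorithm runs in episodes. In each episode it freezes a reward predictor, mostly plays greedily, and tests the predictor until an alarm refutes it.

### 4.1 The predictor

Define a finite set of *candidates* and a prior on it by
$$\mathcal N=\mathbb B\cap(DT)^{-1}\mathbb Z^D,\qquad\pi(\vartheta)=\tfrac12(4D^2T)^{-\|\vartheta\|_0}.$$
At most $(2D^2T)^k$ candidates have exactly $k$ nonzero coordinates, so $\pi$ has total mass at most one. Rounding $\theta\in\Theta_r$ toward zero gives a candidate $\theta^\circ$ with
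$$\|\theta^\circ-\theta\|\le1/T,\qquad d(\theta^\circ)\le d(\theta),\qquad1+\log_2\frac1{\pi(\theta^\circ)}\le rL.\tag{1}$$
After $t$ rounds, let
$$\nu_t(\vartheta)\propto\pi(\vartheta)\exp\Big(-\frac18\sum_{i\le t}(y_i-\langle\vartheta,a_i\rangle)^2\Big).$$
Let $\hat f_t(a)$ be the lower *median* of $\langle\vartheta,a\rangle$ under $\vartheta\sim\nu_t$. This function is 1-Lipschitz and bounded by one on $\mathbb B$. Using the median ensures that whenever the predictor is wrong, half of the posterior mass is at least as wrong.

### 4.2 The testing procedure

Let $\hat f$ be the predictor frozen in the current episode. Let $\hat a_t$ maximize $\hat f$ over $A_t$, and let $a_t^\vartheta$ maximize $\langle\vartheta,\cdot\rangle$ over $A_t$. Ties are broken by a fixed rule. Put
$$\delta_t(\vartheta;\vartheta')=\langle\vartheta',a_t^\vartheta-\hat a_t\rangle+\big(\hat f(\hat a_t)-\hat f(a_t^\vartheta)\big),\qquad\delta_t(\vartheta)=\delta_t(\vartheta;\vartheta).$$
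Both summands of $\delta_t(\vartheta)$ lie in $[0,2]$. Thus $\delta_t(\vartheta)$ bounds the regret of greedy play if $\vartheta$ is true, and it also bounds the predicted cost of following $\vartheta$.

Use the scales $\varepsilon_j=2^{2-j}$ for $1\le j\le J=\lceil\frac12\log_2T\rceil+2$, so that $\frac12T^{-1/2}<\varepsilon_J\le T^{-1/2}$. We say that $\vartheta$ **objects at scale $j$** in round $t$ if $\varepsilon_j<\delta_t(\vartheta)\le2\varepsilon_j$. Set
$$d_j=\min\{D,\lceil\varepsilon_j\sqrt T\rceil\}\ \text{ (nested family)},\qquad d_j=D\ \text{ (sparse family)},$$
and
$$\mathcal N_j=\{\vartheta\in\mathcal N:d(\vartheta)\le d_j\},\quad\alpha_j=\frac1{8d_jL},\quad\beta_j=\alpha_j\varepsilon_j^2,\quad n_j=\Big\lceil\frac{10^5L^5}{\beta_j}\Big\rceil .$$
Each scale keeps weights on $\mathcal N_j$, initialized once as $w_j=\alpha_j\pi$.

**Algorithm 1.**

*At the start of an episode:*

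1. Freeze the current median predictor as $\hat f$. Discard all earlier blocks, probes and counters.
2. At each scale $j$, declare every $\vartheta\in\mathcal N_j$ *alive* and open an empty *block* owned by it. Whenever a block $b$ is opened, its mass $\lambda_b$ is its owner's current weight. It receives a half-open interval of length $\lambda_b$. At each scale, the intervals of the episode are laid end to end from $0$, in order of opening.
3. For each scale $j$ and each $i\in\{0,\dots,\lceil\log_2T\rceil\}$, draw a pool of $2^i$ independent uniform points of $[0,3)$, called *probes*. Create an empty counter for each probe, and one global counter.

*In round $t$:*

4. At each scale $j$, add $t$ to every open block whose owner objects at scale $j$.
5. Choose uniformly a scale, then one of its pools, then a probe in that pool. Draw an independent uniform sign $\sigma_t$.
   - If the probe lies in the interval of a block of that scale that has just received $t$, call $t$ a *test round*, and let $\vartheta$ be the block's owner. Play $a_t^\vartheta$ if $\sigma_t=1$, and $\hat a_t$ otherwise. Enter $\sigma_t(y_t-\hat f(a_t))$ in the probe's counter and in the global counter.
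   - Otherwise, play $\hat a_t$.
6. At each scale $j$, while some open block contains $n_j$ rounds, *close* the first such block $b$. With $\vartheta$ its owner, define
$$e_b(\vartheta')=\frac1{n_j}\sum_{t'\in b}\delta_{t'}(\vartheta;\vartheta').$$
   *Dismiss* every alive $\vartheta'$ with $\sum_{b'}\lambda_{b'}e_{b'}(\vartheta')^2>\beta_j$, where the sum runs over the closed blocks of this scale. Abandon the open blocks of dismissed candidates. If $\vartheta$ is still alive, double $w_j(\vartheta)$ and open a new block for it.
7. If some counter has $m\ge1$ entries whose sum exceeds $3\sqrt{mL}$ in absolute value, raise an *alarm*: halve all weights and end the episode.

Steps 2, 4 and 6 never use the probes, random choices or rewards of the current episode.

**Proof sketch of Theorem 5:** Each alarm certifies an error of the median, and a potential argument then allows only $\tilde O(r)$ episodes. A determinant argument keeps the total mass of the blocks bounded, so an episode spends at most $n_j=\tilde O(d_j/\varepsilon_j^2)$ test rounds at scale $j$ on average. This budget does not involve $r$.

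A candidate is dismissed only when its truth would have caused an alarm, so $\theta^\circ$ stays alive. Its weight doubles after every $n_j$ objections and is bounded, so it objects $\tilde O(rn_j)$ times. Scale $j$ therefore costs $\tilde O(\min\{\varepsilon_jT,\ rd_j/\varepsilon_j\})$, which is $\tilde O(\mathfrak R_r)$. The details are in Appendix B.

**Remark 6 (The role of obliviousness).** The probes must form a representative sample of the blocks that eventually close. A reactive environment could infer which candidates are being probed and treat them differently. Theorem 2 shows that no algorithm can overcome this obstacle.

## 5 Discussion

The factors lost by earlier model selection methods for linear bandits are, up to logarithms, exactly the price of reactive action sets. With fixed, i.i.d. or other oblivious sets, neither the dimension nor the sparsity needs to be known.

Several questions remain. Algorithm 1 enumerates an exponentially large net, and it would be useful to know when an efficient version exists. We have not optimized the power of $L$, and we do not know whether any logarithmic cost is necessary. Finally, our benchmark is the worst case over action sets, so the intrinsic cost for a particular action set may behave differently.

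## Appendix A. Supplementary material for Section 3

### A.1 Proof of Theorem 2

**Step 1: Construction.** Let $q=r-2$. Put $k=1$ in the nested case and $k=\lfloor(D-2)/q\rfloor$ in the sparse case. In both cases, $q^2k\ge\mathfrak R_r^2/(18T)$.

Split $qk$ coordinates into $q$ groups of size $k$. Let $\mathcal U\subset\mathbb R^{qk}$ be the set of vectors with exactly one nonzero entry in each group, equal to $\pm q^{-1/2}$. These are unit vectors. Set
$$\Delta=\min\Big\{\frac12,\frac{q^2k}{384B}\Big\},\qquad\theta_0=(\Delta/8,0,0),\qquad\theta_u=(\Delta/8,\Delta,\Delta u),$$
padding with zeros. Then $\theta_0\in\Theta_1$, and $\theta_u\in\Theta_r$ for $u\in\mathcal U$.

Rewards take values in $\{-1,1\}$, so the noise condition holds by Hoeffding's lemma. Let $\bar P$ be the law in which $u$ is uniform on $\mathcal U$ and the parameter is $\theta_u$. Recursively, let $m_t$ be the posterior mean of $u$ under $\bar P$ after $t$ rounds, and let
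$$A_t=\{(1,0,0)\}\cup\big\{\tfrac12(0,-\langle m_{t-1},v\rangle,v):v\in\mathcal U\big\}\subset\mathbb B.$$
By Bayes' rule, $m_t$ is a fixed function of the past actions and rewards. We use this same rule for $A_t$ under every parameter.

Call the first action *safe* and the others *risky*. The safe action always has mean $\Delta/8$. The risky action indexed by $v$ has mean $0$ under $\theta_0$, and mean $\frac\Delta2\langle u-m_{t-1},v\rangle$ under $\theta_u$.

**Step 2: Equality in law.** Under $\bar P$, given the past and the chosen action, a risky reward has mean zero and a safe reward has mean $\Delta/8$. The mean of a binary variable determines its law. Hence the observed history has the same law under $\bar P$ as under $\theta_0$.

Let $M$ be the number of risky plays. The regret under $\theta_0$ is $\Delta\,\mathbb EM/8$, which is at most $B$. With $n=\lfloor q^2k/(12\Delta^2)\rfloor$, Markov's inequality gives
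$$\bar P(M>n)\le\frac{8B}{\Delta(n+1)}\le\frac{96B\Delta}{q^2k}\le\frac14.\tag{2}$$

**Step 3: The first $n$ risky plays reveal little.** Let $\tau$ be the first time at which $n$ risky plays have been made, with $\tau=0$ if $n=0$, and $\tau=T$ if this never happens. Let $u_i$ be the $i$th group of $u$, and let $u^{(i)}$ be $u$ with that group set to zero. Write $P_u$ and $P_{u^{(i)}}$ for the laws of the history up to $\tau$ under the corresponding parameters.

All means lie in $[-\frac12,\frac12]$. Two sign variables with means $x,x'$ in this range have Kullback–Leibler divergence at most $\frac43(x-x')^2$. For fixed $v\in\mathcal U$, the average of $\langle u_i,v_i\rangle^2$ over $u_i$ is $1/(q^2k)$. Since $P_{u^{(i)}}$ does not depend on $u_i$, the chain rule gives
$$\operatorname*{avg}_u\ \mathrm{KL}(P_{u^{(i)}}\|P_u)\le\frac43\cdot\frac{\Delta^2}4\cdot\frac n{q^2k}\le\frac1{36}.$$
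By Pinsker's and Jensen's inequalities, the average total variation distance is at most $72^{-1/2}<1/8$.

We have $|\langle m_{\tau,i},u_i\rangle|\le1/q$. Under $P_{u^{(i)}}$, this inner product averages to zero over the sign of $u_i$. Therefore
$$\bar{\mathbb E}\|m_\tau\|^2=\bar{\mathbb E}\langle m_\tau,u\rangle=\sum_{i=1}^q\bar{\mathbb E}\langle m_{\tau,i},u_i\rangle\le q\cdot\frac2q\cdot\frac18=\frac14.\tag{3}$$

**Step 4: Conclusion.** Safe plays do not change the posterior, so $m_t=m_{t\wedge\tau}$ on $\{M\le n\}$. The process $m_t$ is a martingale with $\|m_t\|\le1$. Thus (2) and (3) give $\bar{\mathbb E}\|m_t\|^2\le1/2$ for every $t$.

In each round, the risky action with $v=u$ has expected mean $\frac\Delta2(1-\bar{\mathbb E}\|m_{t-1}\|^2)\ge\Delta/4$. By Step 2, the learner's expected reward is at most $\Delta/8$. Hence some $\theta_u$ has regret at least $\Delta T/8$. ∎

### A.2 Proof of Proposition 3

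We use a penalized form of the online-to-confidence-set conversion (Abbasi-Yadkori et al., 2012; compare Liu et al., 2023). Start from the list of dimensions $\{\min(2^i,D):i\ge0\}$ in the nested case, or $\{D\}$ in the sparse case. Retain those that are at most $B$.

Let $p_*$ be the smallest listed dimension with $d(\vartheta)\le p_*$ for all $\vartheta\in\Theta_r$. Then $p_*T/2\le\mathfrak R_r^2$ and $p_*rT\le2\mathfrak R_r^2$. If $p_*>B$, the claim follows from $\mathrm{Reg}\le2T$. So assume that $p_*$ is retained.

Put $\hat y_t=\hat f_{t-1}(a_t)$ and $Q_t(\vartheta)=\sum_{i<t}(\langle\vartheta,a_i\rangle-\hat y_i)^2$. Choose $(p_t,\vartheta_t,a_t)$ to maximize $\langle\vartheta,a\rangle-\frac pBQ_t(\vartheta)$ over retained $p$, over $\vartheta\in\mathbb B$ with $d(\vartheta)\le p$, and over $a\in A_t$. The regret in round $t$ is then at most
$$\frac{p_*}BQ_t(\theta)+\Big[\langle\vartheta_t,a_t\rangle-\hat y_t-\frac{p_t}BQ_t(\vartheta_t)\Big]+\big[\hat y_t-\langle\theta,a_t\rangle\big].$$
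Lemma 7 below, with $\tau_k=k$, gives $\mathbb EQ_{T+1}(\theta)\le144rL$. The first and third terms therefore contribute at most $CL\mathfrak R_r^2/B+C\sqrt{rLT}$.

For the middle term, fix $p$ and consider the rounds with $p_t=p$. Let $x_t\in\mathbb R^{p+1}$ consist of the first $p$ coordinates of $a_t$ followed by $-\hat y_t$. Let $V_t=T^{-1}I+\sum_{i<t:\,p_i=p}x_ix_i^\top$, so that $\|(\vartheta_t,1)\|_{V_t}^2\le Q_t(\vartheta_t)+2/T$. By Cauchy–Schwarz, the AM–GM inequality and $p\le B$, the middle term is at most
$$\min\Big\{2,\frac B{4p}\|x_t\|^2_{V_t^{-1}}\Big\}+\frac2T\le\frac{4B}p\log\big(1+\|x_t\|^2_{V_t^{-1}}\big)+\frac2T.$$
The logarithms telescope to a log-determinant ratio, which is at most $(p+1)\log(1+2T^2)$. There are at most $L$ values of $p$, so the middle terms total at most $CBL^2$. Finally, $\sqrt{rT}\le\mathfrak R_r\le B+\mathfrak R_r^2/B$. ∎

## Appendix B. Supplementary material for Section 4

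Fix $\theta\in\Theta_r$. Let $N\le T$ be the number of episodes. Within an episode, write $g(a)=\langle\theta,a\rangle-\hat f(a)$. Each counter entry is the sum of a *signal* $\sigma_tg(a_t)$ and a *noise* $\sigma_t\xi_t$. In a test round with owner $\vartheta$, averaging over the sign gives
$$\mathbb E_{\sigma_t}[\sigma_tg(a_t)]=\tfrac12\big(g(a_t^\vartheta)-g(\hat a_t)\big)=\tfrac12\delta_t(\vartheta;\theta).\tag{4}$$

### B.1 Proof of Theorem 5

We use Lemmas 7–10, proved in Section B.2. Their exceptional events have total probability at most $2T^{-2}$, and so contribute at most a constant to each bound below. Split the regret in round $t$ as
$$\Big(\max_{a\in A_t}\langle\theta,a\rangle-\langle\theta,\hat a_t\rangle\Big)+\langle\theta,\hat a_t-a_t\rangle .$$

**Step 1: Regret of greedy play.** By (1), the first term is at most $\delta_t(\theta^\circ)+2/T$. Define
$$\varepsilon_*=\max\big(\{\varepsilon_J\}\cup\{\varepsilon_j:d_j<d(\theta)\}\big).$$
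Rounds with $\delta_t(\theta^\circ)\le2\varepsilon_*$ contribute at most $2\varepsilon_*T$ to $\sum_t\delta_t(\theta^\circ)$. In every other round, $\theta^\circ$ objects at a scale $j$ with $\varepsilon_j>\varepsilon_*$, and hence with $\theta^\circ\in\mathcal N_j$.

By Lemma 10, $\theta^\circ$ is alive at that scale, so the round enters one of its blocks. By Lemma 8 and (1), there are at most $n_j(2N+rL)$ such rounds. Lemma 9 gives $\mathbb EN\le38rL$. The expected sum of the first terms is therefore at most
$$C+2\varepsilon_*T+C\sum_j\varepsilon_j\min\{T,rLn_j\}.$$

**Step 2: Number of test rounds.** Condition on the history before an episode, and continue that episode to round $T$ with alarms ignored. The action sets are oblivious, so the blocks of this continuation are deterministic.

The selected probe is marginally uniform on $[0,3)$. Hence the expected number of test rounds at scale $j$ in the continuation is at most $\sum_b(\lambda_b/3)n_j\le n_j$, by Lemma 8. The actual episode is an initial segment of the continuation. Summing over episodes, the expected number of test rounds at scale $j$ is at most $\min\{T,n_j\mathbb EN\}$.

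**Step 3: Regret of testing.** The second term vanishes outside test rounds. In a test round at scale $j$ with owner $\vartheta$, equation (4) gives
$$\mathbb E_{\sigma_t}\langle\theta,\hat a_t-a_t\rangle=\tfrac12\big(\hat f(\hat a_t)-\hat f(a_t^\vartheta)\big)-\tfrac12\delta_t(\vartheta;\theta)\le\varepsilon_j-\mathbb E_{\sigma_t}[\sigma_tg(a_t)].$$
Step 2 controls the sum of the terms $\varepsilon_j$.

For the remaining terms, apply Lemma 9 to the global counter just before the last round of an episode. If the episode has $m$ test rounds, its total signal is at most $5\sqrt{mL}+2$ in absolute value. Over all episodes, these bounds sum to at most $5\sqrt{NTL}+2N\le7\sqrt{NTL}$. The expectation of this is at most $CL\sqrt{rT}$.

**Step 4: Conclusion.** Since $n_j\le Cd_jL^6/\varepsilon_j^2$, we obtain
$$\mathrm{Reg}\le CL\sqrt{rT}+2\varepsilon_*T+C\sum_{j=1}^J\min\Big\{\varepsilon_jT,\frac{rd_jL^7}{\varepsilon_j}\Big\},\qquad J\le L.$$

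- In the nested case, $d_j\le2\varepsilon_j\sqrt T$, so each summand is at most $2L^7r\sqrt T$. Moreover, $d_j<d(\theta)$ implies $\varepsilon_j\sqrt T<r$, so $\varepsilon_*T\le r\sqrt T$.
- In the sparse case, $\varepsilon_*T=\varepsilon_JT\le\sqrt T$. Each summand is at most the geometric mean of its two entries, which is $L^{7/2}\sqrt{rDT}$.

In both cases, $\mathrm{Reg}\le CL^8\mathfrak R_r$. ∎

### B.2 Supporting lemmas

**Lemma 7 (Errors of a frozen median).** *Consider any learner and any action sets, and let $0=\tau_0\le\tau_1\le\dots\le\tau_T=T$ be stopping times. Put*
$$G_k=\sum_{\tau_{k-1}<t\le\tau_k}\big(\hat f_{\tau_{k-1}}(a_t)-\langle\theta,a_t\rangle\big)^2.$$
*Then $\mathbb E\sum_k\min\{1,G_k\}\le36rL$.*

*Proof.* For a candidate $\vartheta$, let $v_t=\langle\vartheta-\theta,a_t\rangle$ and
$$\ell_t(\vartheta)=(y_t-\langle\vartheta,a_t\rangle)^2-\xi_t^2=v_t^2-2v_t\xi_t.$$
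Define $Z_k=\sum_\vartheta\pi(\vartheta)\exp\big(-\frac18\sum_{t\le\tau_k}\ell_t(\vartheta)\big)$.

Fix $k$ and condition on the history at time $\tau_{k-1}$. Write $\nu=\nu_{\tau_{k-1}}$, and let sums over $t$ range over $\tau_{k-1}<t\le\tau_k$. Put
$$R(\vartheta)=e^{-\frac18\sum_t\ell_t(\vartheta)},\qquad\Sigma(\vartheta)=\sum_tv_t^2.$$
Then $Z_k/Z_{k-1}=\nu(R)$, and $R^2e^{\Sigma/8}=\exp\sum_t(v_t\xi_t/2-v_t^2/8)$. By the noise condition and optional stopping, the latter has expectation at most one. Cauchy–Schwarz, applied jointly over $\vartheta\sim\nu$ and the data, yields
$$\mathbb E[Z_k/Z_{k-1}]\le\big(\mathbb E\,\nu(e^{-\Sigma/8})\big)^{1/2}.\tag{5}$$

Let $g_t=\langle\theta,a_t\rangle-\hat f_{\tau_{k-1}}(a_t)$ and $X(\vartheta)=\sum_tg_t^2\,\mathbf 1\{|v_t|\ge|g_t|\}$. Then $X\le\min\{\Sigma,G_k\}$. By the definition of a median, $\nu(|v_t|\ge|g_t|)\ge1/2$ for every $t$, so $\nu(X)\ge G_k/2$. Concavity of $x\mapsto1-e^{-x/8}$ on $[0,G_k]$ gives
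$$1-\nu(e^{-\Sigma/8})\ge\nu(1-e^{-X/8})\ge\tfrac12(1-e^{-G_k/8})\ge\tfrac1{18}\min\{1,G_k\}.$$
Combining this with (5) and Jensen's inequality, we get $\mathbb E\log(Z_k/Z_{k-1})\le-\frac1{36}\mathbb E\min\{1,G_k\}$.

Now sum over $k$. We have $Z_0\le1$, and (1) gives $\mathbb E\log Z_T\ge\log\pi(\theta^\circ)-1/(8T)\ge-rL$. ∎

**Lemma 8 (Masses and weights).** *The following hold deterministically at every scale $j$.*

1. *Every weight is at most $2\alpha_j$.*
2. *In each episode, the closed blocks have total mass at most $1$, and all opened blocks have total mass at most $3$. This remains true if the episode is continued with alarms ignored.*
3. *Over the whole run, a candidate $\vartheta$ owns at most $2N+1+\log_2(1/\pi(\vartheta))$ blocks.*

*Proof.* We drop the subscript $j$.

(1) A closed block $b$ with owner $\vartheta$ has $e_b(\vartheta)>\varepsilon$. If the owner survives the closing, then $\lambda_b\varepsilon^2\le\beta$, that is, $\lambda_b\le\alpha$. So only weights of at most $\alpha$ are ever doubled.

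(2) Identify $\mathcal N_j$ with a subset of $\mathbb R^d$. On this set, $e_b(\vartheta')=\langle(\vartheta',1),x_b\rangle$ for some $x_b\in\mathbb R^{d+1}$ with $\|x_b\|^2\le8$. Let
$$V=\frac\beta2I+\sum_{b\text{ closed}}\lambda_bx_bx_b^\top.$$
Just before $b$ closes, its owner $\vartheta$ is alive, so $\|(\vartheta,1)\|_V^2\le2\beta$. Since $e_b(\vartheta)>\varepsilon$, Cauchy–Schwarz gives $\|x_b\|^2_{V^{-1}}\ge1/(2\alpha)$. Closing $b$ therefore increases $\log\det V$ by at least
$$\log\Big(1+\frac{\lambda_b}{2\alpha}\Big)\ge\frac{\lambda_b}{4\alpha},$$
where we used part (1).

Suppose that the closed mass exceeds $1$. When this first happens, it is at most $2$, and so
$$2dL=\frac1{4\alpha}<\log\det(2V/\beta)\le(d+1)\log(1+32/\beta)\le2dL.$$
The last inequality uses $1+32/\beta\le1+1024DLT\le e^L$. This is a contradiction.

During an episode, the total weight thus increases by at most $1$. It is halved at the end, so by induction it is at most $1$ at the start of every episode. The opened mass is at most the starting weight plus twice the closed mass, and hence at most $3$.

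(3) Suppose that the weight of $\vartheta$ is doubled $H$ times in total. Then $\alpha\pi(\vartheta)2^{H-N}\le2\alpha$, so $H\le N+1+\log_2(1/\pi(\vartheta))$. The candidate owns at most $H+N$ blocks. ∎

**Lemma 9 (Alarms are justified).** *There is an event $\Omega$ of probability at least $1-T^{-2}$ on which any counter with $m$ entries and total signal exceeding $5\sqrt{mL}$ in absolute value raises an alarm. Moreover, $\mathbb EN\le38rL$.*

*Proof.* Let $\Omega$ be the event that, for every episode, counter and $m$, the total noise in the first $m$ entries is at most $\sqrt{2mL}$ in absolute value. The sign $\sigma_t$, and whether round $t$ enters a given counter, are determined before $y_t$ is observed. So each of these bounds fails with probability at most $2e^{-L}$. There are at most $T$ episodes, $5TL$ counters per episode, and $T$ values of $m$. Hence $P(\Omega^c)\le10LT^3e^{-L}\le T^{-2}$. The first claim follows from $5-\sqrt2>3$.

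On $\Omega$, a counter that raises an alarm has total signal exceeding $\sqrt{mL}$ in absolute value. By Cauchy–Schwarz, that episode has $\sum_tg(a_t)^2\ge L\ge1$. Apply Lemma 7 with $\tau_k$ equal to the end of episode $k$, and $\tau_k=T$ for $k\ge N$. This gives $\mathbb EN\le1+36rL+T\cdot T^{-2}\le38rL$. ∎

**Lemma 10 (The true candidate stays alive).** *Outside an event of probability at most $T^{-2}$, the following holds on $\Omega$. At every scale $j$ with $\theta^\circ\in\mathcal N_j$, the candidate $\theta^\circ$ is alive at the start of every round.*

*Proof.* Fix an episode and such a scale, and drop the subscript $j$. Condition on the history before the episode, and continue the episode to round $T$ with alarms ignored. By obliviousness, the blocks, intervals and dismissals of this continuation are deterministic.

Suppose that the continuation dismisses $\theta^\circ$ in round $t_0$. We show that on $\Omega$, outside an event of conditional probability at most $4e^{-L}$, the actual episode ends by round $t_0$. A union bound then proves the lemma, because $4TLe^{-L}\le T^{-2}$.

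*Step 1: Many blocks carry a signal.* Consider the blocks closed by the time of the dismissal. They satisfy $\sum_b\lambda_b\le1$ and $\sum_b\lambda_be_b(\theta^\circ)^2>\beta$. Since a block has closed, $T\ge n\ge10^5L^5/\beta$. Hence
$$|e_b(\theta)-e_b(\theta^\circ)|\le2/T\le\sqrt\beta/2,$$
and the triangle inequality gives $\sum_b\lambda_be_b(\theta)^2\ge\beta/4$.

Blocks with $e_b(\theta)^2<\beta/8$ contribute at most $\beta/8$ to this sum. The other values of $e_b(\theta)^2$ lie in $[\beta/8,16]$, which is covered by at most $L$ dyadic intervals $[h,2h)$. So for some $h\in[\beta/8,16]$,
$$\sum_{b:\,e_b(\theta)^2\ge h}\lambda_b\ge\frac\beta{16Lh}.\tag{6}$$

*Step 2: A probe hits one of these blocks.* Let $K$ be the power of two in $[48L^2h/\beta,\ 96L^2h/\beta)$. Then $1\le K\le T$, so there is a pool of size $K$. By Lemma 8, the intervals of the blocks in (6) are disjoint subsets of $[0,3)$. The probability that this pool misses all of them is at most $\exp(-K\beta/(48Lh))\le e^{-L}$.

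Condition on the probes, and fix a probe of this pool that lies in the interval of a block $b$ with $e_b(\theta)^2\ge h$.

*Step 3: That probe raises an alarm.* In each of the $n$ rounds of $b$, the probe is selected independently with the same probability $\rho\ge1/(L^2K)$. Its counter receives no other entries. The expected number of entries, $\mu=\rho n$, satisfies
$$\mu h\ge\frac{n\beta}{96L^4}\ge900L,$$
and in particular $\mu\ge L$.

For $t\in b$, let $X_t$ be the signal entered in this counter in the continuation, with $X_t=0$ if the probe is not selected. These variables do not involve the reward noise. They are independent, with $|X_t|\le2$ and $\sum_t\mathbb EX_t^2\le4\mu$. By (4), $\sum_t\mathbb EX_t=\mu e_b(\theta)/2$. Bernstein's inequality gives, with probability at least $1-2e^{-L}$,
$$\Big|\sum_{t\in b}X_t\Big|\ge\frac{\mu\sqrt h}2-\sqrt{8\mu L}-\frac{8L}3\ge9\sqrt{\mu L}.$$
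By Chernoff's bound, the number $m$ of entries is at most $3\mu$ with probability at least $1-e^{-L}$. On these two events, the total signal exceeds $5\sqrt{mL}$ in absolute value.

If the actual episode lasts until the final round of $b$, its counter has this same signal. By Lemma 9, it then raises an alarm on $\Omega$. In either case the episode ends by round $t_0$, and every candidate is alive when the next episode begins. ∎

## References

Y. Abbasi-Yadkori, D. Pál and C. Szepesvári (2011). Improved algorithms for linear stochastic bandits. *NeurIPS*.

Y. Abbasi-Yadkori, D. Pál and C. Szepesvári (2012). Online-to-confidence-set conversions and application to sparse stochastic bandits. *AISTATS*.

A. Chakraborty and S. Maity (2026). The statistical cost of adaptation in multi-source transfer learning. arXiv:2605.09471.

K. Clarkson (1995). Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM*.

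A. Cutkosky, C. Dann, A. Das, C. Gentile, A. Pacchiano and M. Purohit (2021). Dynamic balancing for model selection in bandits and RL. *ICML*.

A. Dalalyan and A. Tsybakov (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. *Machine Learning*.

V. Dani, T. Hayes and S. Kakade (2008). Stochastic linear optimization under bandit feedback. *COLT*.

D. Foster, A. Krishnamurthy and H. Luo (2019). Model selection for contextual bandits. *NeurIPS*.

D. Foster, A. Krishnamurthy and H. Luo (2020). Open problem: Model selection for contextual bandits. *COLT*.

A. Ghosh, A. Sankararaman and K. Ramchandran (2021). Problem-complexity adaptive model selection for stochastic linear bandits. *AISTATS*.

O. Goldreich (2017). *Introduction to Property Testing*. Cambridge University Press.

O. Hanna, L. Yang and C. Fragouli (2023). Contexts can be cheap: Solving stochastic contextual bandits with linear bandit algorithms. *COLT*.

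T. Jin, K. Jang and N. Cesa-Bianchi (2024). Sparsity-agnostic linear bandits with adaptive adversaries. *NeurIPS*.

T. Lattimore (2015). The Pareto regret frontier for bandits. *NeurIPS*.

T. Lattimore and C. Szepesvári (2020). *Bandit Algorithms*. Cambridge University Press.

N. Littlestone (1988). Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Machine Learning*.

Z. Liu et al. (2023). Maximize to explore: One objective function fusing estimation, planning, and exploration. *NeurIPS*.

T. Marinov and J. Zimmert (2021). The Pareto frontier of model selection for general contextual bandits. *NeurIPS*.

M. Oh, G. Iyengar and A. Zeevi (2021). Sparsity-agnostic Lasso bandit. *ICML*.

A. Pacchiano, M. Phan, Y. Abbasi-Yadkori, A. Rao, J. Zimmert, T. Lattimore and C. Szepesvári (2020). Model selection in contextual stochastic bandit problems. *NeurIPS*.

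Y. Zhu and R. Nowak (2022). Pareto optimal model selection in linear bandits. *AISTATS*.
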